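\documentclass[3p,12pt,fleqn]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\biboptions{sort&compress}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}

\title{The critical current for modulated amplitude waves in
collisionally inhomogeneous Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coherent structures with nontrivial phase in quasi-one-dimensional
condensates whose scattering length is periodic in space and changes sign.
Without any smallness or resonance assumption, we determine the exact range of
the integration constant $c$ (the current). There is a finite critical value
$c_*>0$, given by a max--min formula on the repulsive intervals, such that no
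coherent structure exists for $|c|\ge c_*$. Every $c$ with $0<|c|<c_*$ carries
infinitely many modulated amplitude waves (periodic or quasi-periodic),
subharmonics of all orders, and spatial chaos of infinite entropy. Spatially
unstable waves of arbitrarily large amplitude exist for each such $c$, and
stable ones exist for a set of $c$ of positive measure. We also construct waves
with prescribed wave number.
\end{abstract}

\begin{keyword}
Modulated amplitude waves\sep Gross-Pitaevskii equation\sep
Sign-changing scattering length\sep Critical current\sep Lyapunov stability
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{S1}

The interaction between the atoms of a Bose-Einstein condensate (BEC) can be
tuned by a Feshbach resonance, and it can be made to depend on position. The
matter-wave patterns of the resulting nonlinear lattices are reviewed in
\cite{KMT}. For an elongated condensate the model is the Gross-Pitaevskii (GP)
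equation
\begin{equation}\label{GP}
 i\psi_t=-\tfrac12\psi_{xx}+\tilde g(x)|\psi|^2\psi+\tilde V(x)\psi ,
\end{equation}
where the potential $\tilde V$ and the rescaled scattering length $\tilde g$
have a common period $T$. The interaction is repulsive where $\tilde g>0$ and
attractive where $\tilde g<0$.

Porter, Kevrekidis, Malomed and Frantzeskakis \cite{PKMF} studied modulated
amplitude waves (MAWs) of \eqref{GP} with trivial phase, for $\tilde g$ without
zeros. A nontrivial phase brings an integration constant $c\ne0$ into the
amplitude equation and makes it singular. Liu and Qian treated this singular
equation by averaging, for constant $\tilde g$ in \cite{LQ0} and for
sign-changing $\tilde g$ in \cite{LQ}. In \cite{LQ} the coefficients are
analytic and small, the chemical potential is resonant with $T$, and the
leading Fourier coefficients satisfy special relations. For each $c$ in some
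small interval, finitely many periodic amplitudes are obtained. Some are shown
to be unstable, and none is shown to be stable. Later Torres \cite{To} obtained
MAWs with nontrivial phase and long periods by local continuation, and Dohnal
and Uecker \cite{DU} bifurcated small nonlinear Bloch waves from the linear
spectrum. These results are all local.

Global results are known for two neighbouring problems. Singular equations that
are superlinear and attractive everywhere have infinitely many periodic
solutions \cite{dPM}. For the regular equation ($c=0$) with a sign-changing
weight, Butler \cite{Bu} found infinitely many rapidly oscillating periodic
solutions, and chaotic ones were constructed in \cite{TV,CDP,PZ}; see \cite{Fe}
for positive solutions. Neither theory covers $c\neq0$ together with a change
of sign.

This leaves three questions. For which $c$ do MAWs exist when the coefficients
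are not small? How many are there for a given $c$? Can they be stable? In this
paper we answer them for every chemical potential.
\begin{itemize}
\item The admissible $c\ne0$ are exactly those with $|c|<c_*$, where
$c_*\in(0,\infty)$ depends only on the coefficients in the repulsive intervals.
Each admissible $c$ carries infinitely many periodic amplitudes and a symbolic
dynamics on infinitely many symbols (Theorem \ref{T1}).
\item Unstable waves of arbitrarily large amplitude exist for every admissible
$c$. Stable ones exist for a set of $c$ that has positive measure in every left
neighbourhood of $c_*$ (Theorem \ref{T2}).
\item Every sufficiently large wave number outside $(\pi/T)\mathbb Z$ is
attained (Theorem \ref{T3}).
\end{itemize}
As in \cite{LQ}, stability refers to the spatial dynamics of the amplitude. The
threshold $c_*$ is analogous to the critical current of a superconducting weak
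link \cite{Li} and to the critical velocity of a flow past an obstacle
\cite{Ha}. The idea of combining rapid rotation on attractive intervals with
blow-up estimates on repulsive ones comes from \cite{Bu,CDP,PZ}. What makes it
sharp here is that the singular equation is convex on the repulsive intervals.

We make the following assumption throughout.
\begin{itemize}
\item[(H)] $\tilde V$ and $\tilde g$ are real, bounded, measurable and
$T$-periodic, and $\tilde g$ is piecewise monotone with finitely many pieces per
period. There are $m\ge1$ and points $\sigma_j<\tau_j<\sigma_{j+1}$
$(j\in\mathbb Z)$, with $\sigma_{j+m}=\sigma_j+T$ and $\tau_{j+m}=\tau_j+T$,
such that
\[
 \tilde g\le0\ \text{a.e. on } I_j=[\sigma_j,\tau_j],\quad
 \int_{I_j}\tilde g<0,\quad
 \tilde g>0\ \text{a.e. on } J_j=[\tau_j,\sigma_{j+1}].
\]
\end{itemize}
Every analytic periodic $\tilde g$ that changes sign is allowed, and so is every
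sign-changing step function without zeros.

Section \ref{S2} introduces the amplitude equation and $c_*$. The threshold
theorem is proved in Section \ref{S3}. Section \ref{S4} deals with stability and
wave numbers, Section \ref{S5} revisits the example of \cite{LQ}, and Section
\ref{S6} concludes.

\section{Coherent structure}\label{S2}

Fix the chemical potential $\mu\in\mathbb R$ and put $q=2(\mu-\tilde V)$,
$a=-2\tilde g$. A \emph{coherent structure} is a solution
$\psi=u(x)e^{-i\mu t}$ of \eqref{GP} on the whole line, so that
\begin{equation}\label{U}
 u''+q(x)u+a(x)|u|^2u=0 .
\end{equation}
The \emph{current} $c=\operatorname{Im}(\bar uu')$ is constant. Conjugation
reverses its sign, so we take $c>0$. Then $u=Re^{i\Theta}$ has no zeros,
$\Theta'=c/R^2$, and
\begin{equation}\label{R}
 R''=f(x,R):=\frac{c^2}{R^3}-q(x)R-a(x)R^3 .
\end{equation}
Solutions of \eqref{R} are always positive and locally of class $W^{2,\infty}$.
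Each determines $u$ up to a constant phase. We measure their size by
\[
 e=|u|+|u'|=R+\sqrt{R'^2+c^2/R^2},
\]
which for fixed $c$ is a proper function of $(R,R')$ on the half-plane
$\Pi=(0,\infty)\times\mathbb R$.

If $R$ is $kT$-periodic, then $ue^{-i\nu x}$ is $kT$-periodic, where
\[
 \nu=\frac1{kT}\int_0^{kT}\frac{c}{R^2}\,dx
\]
is the \emph{wave number}. In the terminology of \cite{LQ}, $\psi$ is a MAW if
$\nu T/\pi$ is rational and a quasi-periodic MAW (QMAW) otherwise.

We define the \emph{critical current} by
\begin{equation}\label{cstar}
 c_*=\min_{1\le j\le m}\gamma_j,\qquad
 \gamma_j^2=\sup_{w\in W^{2,\infty}(J_j),\ w>0}\
 \essinf_{J_j}\ w^3\big(w''+qw+aw^3\big),\quad\gamma_j>0 .
\end{equation}
Lemma \ref{L2} shows that each supremum is positive and finite.

\section{Critical current theorem}\label{S3}

Let $\bar q\ge\|q\|_\infty$. The constants in Lemmas \ref{L1} and \ref{L3}
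depend on $q$ only through $\bar q$, and by periodicity they do not depend on
$j$. We begin with estimates of Keller--Osserman type on a repulsive interval
$J=J_j$, where we write $b=-a$.

\begin{lemma}\label{L1}
There are constants $\bar c$ and $C(L)$, for $L>0$, such that every solution of
\eqref{R} on $J$, with any $c>0$, has the following properties.

\emph{(i)} $c\le\bar c$.

\emph{(ii)} If $R\le L$ at both ends of a subinterval of $J$, then $R\le C(L)$
on that subinterval.

\emph{(iii)} If $x\in J$ and $R(x)\le L$, then $|u'(x)|\le C(L)$.
\end{lemma}

\begin{proof}
For large $\lambda>0$ the operator $\mathcal L=-d^2/dx^2-\bar q+\lambda b$ has a
positive first Dirichlet eigenvalue on $J$. Otherwise there would be
$\lambda_n\to\infty$ and $v_n\in H^1_0(J)$ with $\|v_n\|_2=1$ and
$\int v_n'^2+\lambda_n\int bv_n^2\le\bar q$. A subsequence would converge
uniformly to some $v\neq0$ with $\int bv^2=0$, although $b>0$ a.e.

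Fix such a $\lambda$. Then $\mathcal L$ satisfies the maximum principle on every
subinterval of $J$, and the solution of
\begin{equation}\label{h}
 \mathcal Lh=1\ \text{ on }J,\qquad h=1\ \text{ on }\partial J
\end{equation}
is positive. By \eqref{R},
$\mathcal LR\le b(\lambda R-R^3)\le\|b\|_\infty\lambda^{3/2}$. Comparison with
$Kh$, where $K=\max\{\|b\|_\infty\lambda^{3/2},L/\min h\}$, proves (ii).

Let $J'\subset J$ be a closed interval on which $b\ge b_0>0$, and let $\chi\ge0$
be a nonzero smooth function supported in its interior. Multiply \eqref{R} by
$\chi^6$, integrate by parts twice and use Young's inequality:
\[
 \int\big(b_0R^3+c^2R^{-3}\big)\chi^6\le C\int R\chi^4
 \le\frac{b_0}2\int R^3\chi^6+C' .
\]
Since $\frac12b_0R^3+c^2R^{-3}\ge\sqrt{2b_0}\,c$, this proves (i). It also
bounds $\min_{J'}R$.

Finally, fix two such intervals at distance $2d>0$ from each other. For any
$x\in J$, one of them contains a point $y$ with $|x-y|\ge d$ and $R(y)\le C$. If
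$R(x)\le L$, then (ii) and \eqref{U} bound $u$ and $u''$ between $x$ and $y$.
Taylor's formula then bounds $u'(x)$.
\end{proof}

The next lemma uses a classical property of convex nonlinearities
(cf.\ \cite{Am}).

\begin{lemma}\label{L2}
The supremum in \eqref{cstar} is positive and finite, and \eqref{R} has a
solution on the closed interval $J_j$ if and only if $c<\gamma_j$. In that case
there is $\eta_*>1$ such that, for all $\eta,\xi\ge\eta_*$, \eqref{R} has a
solution $U_j(\cdot\,;\eta,\xi)$ on $J_j$ with $U_j(\tau_j)=\eta$ and
$U_j(\sigma_{j+1})=\xi$, which depends continuously on $(\eta,\xi)$ in
$C^1(J_j)$.
\end{lemma}

\begin{proof}
Suppose that \eqref{R} has a solution on $J_j$. By continuous dependence it has
one for some $c'>c$. Using the latter as $w$, we see that the supremum exceeds
$c^2$. The solution of \eqref{U} with $u(\tau_j)=s$, $u'(\tau_j)=is$ exists on
$J_j$ for small $s>0$ and has current $s^2$. Hence the supremum is positive.

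Conversely, let $c<\gamma_j$. Then there is $w>0$ with $w''>f(x,w)$ a.e.\ on
$J_j$. Take $\eta_*>\max\{1,\max w\}$ and $\eta,\xi\ge\eta_*$. With $h$ from
\eqref{h}, we have $(Kh)''\le f(x,Kh)$ once $K^2h^2\ge\lambda$. For large $K$,
the method of lower and upper solutions \cite{DH} gives a solution $U$ with
$w\le U\le Kh$ and the required boundary values. In particular
$\gamma_j\le\bar c$ by Lemma \ref{L1}.

We show that only one solution $U\ge w$ has these boundary values. On $J_j$ the
function $f(x,\cdot)$ is convex. Hence $\mathcal L_U=-d^2/dx^2+f_R(x,U)$
satisfies
\[
 \mathcal L_U(U-w)\ge w''-f(x,w)>0 .
\]
Since $U-w\ge0$, testing with the positive first Dirichlet eigenfunction of
$\mathcal L_U$ shows that the first eigenvalue is positive. If $\tilde U\ge w$
is another solution with the same boundary values, convexity gives
$\mathcal L_U(U-\tilde U)\ge0$, so $U\ge\tilde U$. By symmetry $U=\tilde U$.
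Continuity in $(\eta,\xi)$ follows from uniqueness, the bounds $w\le U\le Kh$
and the Arzel\`a--Ascoli theorem.
\end{proof}

We now turn to an attractive interval $I=I_j$.

\begin{lemma}\label{L3}
\emph{(i)} Every solution of \eqref{U} with initial data at a point of $I$
exists on all of $I$. If $\min_Ie\le L$, then $\max_Ie\le C(L)$.

\emph{(ii)} For $k\in\mathbb N$ and $r\in(0,1)$ there is $M$ with the following
property. If $0<c\le\bar c$ and $\max_Ie\ge M$, then $\{R<r\}$ has at least $k$
components in the interior of $I$, and $\int_Ic/R^2\ge k/4$.
\end{lemma}

\begin{proof}
(i) It suffices to treat a piece on which $a$ is monotone and, after a
reflection, to move in the direction of increasing $x$. Let
$E=\frac12|u'|^2+\frac12|u|^2+\frac14a|u|^4$. If $a$ is nonincreasing, then
$dE\le(1+\bar q)E\,dx$ as measures, and Gronwall's lemma applies. If $a$ is
nondecreasing, then $d(E/a)\le(1+\bar q)(E/a)\,dx$ where $a>0$. Up to
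$x_0=\inf\{a>0\}$ the equation is linear. The local existence theorem bounds the
solution up to $x_0+d$, with $d=d(L)>0$. Beyond that point $a$ has a positive
lower bound, and Gronwall's lemma applies to $E/a$.

(ii) Take a closed interval $I'\subset I$ on which $a\ge a_0>0$. Choose $K\ge2$
so large that
\[
 a_0K^2\ge2(\bar q+\bar c^2),\qquad
 \ell:=\frac\pi K\sqrt{\frac2{a_0}}\le\frac{|I'|}{4k}.
\]
Where $R\ge K$ in $I'$, we have $R''\le-\frac12a_0K^2R$. By Sturm comparison,
any subinterval of $I'$ on which $R\ge K$ has length at most $\ell$.

Where $R\le K$, we have $|u''|\le C_K$. By (i) we also have $|u'|\ge v$ there,
with $v\to\infty$ as $M\to\infty$. For large $M$ this gives
$(R^2)''=2|u'|^2+2\operatorname{Re}(\bar uu'')\ge v^2$. So any interval on which
$R\le K$ has length at most $\sqrt8K/v<\ell$. Consequently every subinterval of
$I'$ of length $4\ell$ contains a whole component of $\{R<K\}$, and $I'$
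contains at least $k$ of them.

Let $x_1$ be a minimum point of $R$ in such a component, and put
$p=|u'(x_1)|\ge v$. For large $M$ we have $R(x_1)=c/p<r$, and $|u'|\le2p$ on the
component. Hence $R\le2c/p<K$ for $|x-x_1|\le c/(2p^2)$. This interval
contributes at least $1/4$ to $\int c/R^2$.
\end{proof}

We shall label solutions by the dips of their amplitude. Fix $c_0\in(0,c_*)$.
Since $R\ge c/|u'|$, Lemma \ref{L1}(iii) and \eqref{R} show that for every
sufficiently small $r\in(0,1)$, all solutions on $\mathbb R$ with $c\ge c_0$
satisfy
\begin{equation}\label{r}
 R>2r\ \text{ on every }J_j,\qquad R''>0\ \text{ a.e. on }\{R\le2r\}.
\end{equation}
Fix such an $r$. A component of $\{R<r\}$ is called a \emph{notch}. Let $n_j(R)$
be the number of notches in $I_j$, and call $(n_j(R))_{j\in\mathbb Z}$ the
\emph{code} of $R$. By \eqref{r}, $R$ exceeds $2r$ between any two notches, so
\begin{equation}\label{count}
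 (n_j(R)-1)\,r\le|I_j|\max_{I_j}|R'| .
\end{equation}
A bound for $R$ on $I_j$ bounds $u''$ and then $u'$. Therefore
$\max_{I_j}R\to\infty$ as $n_j(R)\to\infty$.

\begin{lemma}\label{L4}
Consider the solutions of \eqref{R} on $\mathbb R$ with $c\ge c_0$.

\emph{(i)} There is $N_0$ such that, for each $n\ge N_0$, the condition
$n_j(R)=n$ is open and closed among these solutions in the topology of
$C^1(I_j)$.

\emph{(ii)} If $n_j(R)\le n$ for all $j$, then $(R,R')$ stays in a compact
subset of $\Pi$ that depends only on $n$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L1}(i) and \ref{L3}(i), solutions passing through $(r,0)$ in
$I_j$ satisfy $|R'|\le C_0$ on $I_j$. By \eqref{count} we can choose $N_0$ so
that $n_j(R)\ge N_0$ forces $\max_{I_j}|R'|\ge C_0+1$. This inequality passes to
limits. A solution satisfying it meets the level $r$ only transversally, and
only in the interior of $I_j$. Thus $n_j$ is constant near that solution, which
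proves (i).

In (ii), $e$ is bounded on the $I_j$ by Lemma \ref{L3}(ii), and then on the
$J_j$ by Lemma \ref{L1}. Finally $R\ge c_0/e$.
\end{proof}

Let $P_c$ be the Poincar\'e map of \eqref{R} from $\tau_0$ to $\tau_0+T$. It is
defined on an open subset of $\Pi$.

\begin{theorem}\label{T1}
\textbf{\emph{[Critical current theorem]}} Assume \emph{(H)} and let
$\mu\in\mathbb R$. Then $0<c_*<\infty$, and the following hold.

\emph{(i)} If $c\ge c_*$, there is no coherent structure with current $c$.

\emph{(ii)} If $0<c<c_*$, define codes as above with $c_0=c$. There is
$N\ge N_0$ such that every sequence of integers $n_j\ge N$ $(j\in\mathbb Z)$ is
the code of a solution of \eqref{R} on $\mathbb R$. If the sequence is
$km$-periodic, the solution can be chosen $kT$-periodic.

\emph{(iii)} If $0<c<c_*$, then for every $k\ge1$ equation \eqref{R} has
$kT$-periodic solutions with arbitrarily large maximum that are not
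$k'T$-periodic for any integer $1\le k'<k$. Moreover, $P_c$ has compact
invariant sets of arbitrarily large topological entropy.
\end{theorem}

\begin{proof}
Lemma \ref{L2} gives $0<c_*<\infty$ and (i). We prove (ii) in three steps.

\emph{Step 1: matching conditions.} Choose the families $U_j$ of Lemma \ref{L2}
periodically in $j$, with a common $\eta_*$. The unknowns are
$\xi_j=R(\sigma_j)\ge\eta_*$ and $\eta_j=R(\tau_j)\ge\eta_*$. Put
\[
 A_j=\big(\xi_j,\,U_{j-1}'(\sigma_j;\eta_{j-1},\xi_j)\big),\qquad
 B_j=\big(\eta_j,\,U_j'(\tau_j;\eta_j,\xi_{j+1})\big).
\]
Let $\Phi_j:\Pi\to\Pi$ be the flow of \eqref{R} across $I_j$, which exists by
Lemma \ref{L3}(i). The pieces form a solution on $\mathbb R$ if $\Phi_jA_j=B_j$
for all $j$. By Lemma \ref{L1}(iii), $A_j$ stays in a compact subset of $\Pi$
while $\xi_j$ is bounded, \emph{however large $\eta_{j-1}$ is}. Likewise $B_j$
stays in a compact set while $\eta_j$ is bounded. All suprema below are
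therefore finite.

Introduce polar coordinates on $\Pi$ around $(r,0)$ by
\[
 \ln(R/r)=\rho\cos\theta,\qquad R'=-\rho\sin\theta .
\]
We take $\theta(A_j),\theta(B_j)\in(-\pi/2,\pi/2)$. By Lemma \ref{L3}(i) there
is $\xi_*\ge\eta_*$ such that every solution with $R(\sigma_j)\ge\xi_*$
satisfies
\begin{equation}\label{xi}
 \rho>\sup\{\rho(B_j):\eta_j=\eta_*\}>0\quad\text{throughout }I_j .
\end{equation}
For $\xi_j\ge\xi_*$, continue $\theta$ along the solution starting at $A_j$, and
let $\omega_j$ be its value at $\tau_j$. This is a continuous function of the
unknowns. Since $R$ decreases where $\sin\theta=1$ and increases where
$\sin\theta=-1$, the angle crosses the levels $\pi/2+\pi\mathbb Z$ only upwards.
Define
\[
 F_j=\omega_j-\theta(B_j)-2\pi n_j,\qquad G_j=\rho(B_j)-\rho(\Phi_jA_j).
\]
If $F_j=G_j=0$, then $\Phi_jA_j=B_j$ and there are exactly $n_j$ notches in
$I_j$.

\emph{Step 2: signs on a box.} Choose $N\ge N_0$ so that
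$\omega_j<2\pi N-\pi/2$ whenever $\xi_j=\xi_*$. For each $n\ge N$, Lemma
\ref{L3}(ii) with $k=n+1$ gives $\xi^*(n)>\xi_*$ such that
$\omega_j>2\pi n+\pi/2$ whenever $\xi_j=\xi^*(n)$. Then choose
$\eta^*(n)>\eta_*$ with
\[
 \ln\big(\eta^*(n)/r\big)>\sup\{\rho(\Phi_jA_j):\xi_j\le\xi^*(n)\}.
\]
On the box $Q=\prod_{j\in\mathbb Z}Q_j$, where
$Q_j=[\xi_*,\xi^*(n_j)]\times[\eta_*,\eta^*(n_j)]$, these choices and \eqref{xi}
give
\begin{equation}\label{signs}
\begin{aligned}
 &F_j<0\ \text{ if }\xi_j=\xi_*, &\qquad&F_j>0\ \text{ if }\xi_j=\xi^*(n_j),\\
 &G_j<0\ \text{ if }\eta_j=\eta_*, &&G_j>0\ \text{ if }\eta_j=\eta^*(n_j).
\end{aligned}
\end{equation}

\emph{Step 3: a fixed point.} Map $Q$ into itself by replacing each
$(\xi_j,\eta_j)$ with the point of $Q_j$ nearest to $(\xi_j-F_j,\eta_j-G_j)$.
Each component depends on four coordinates only, so the map is continuous in the
product topology. The Schauder--Tychonoff theorem gives a fixed point. By
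\eqref{signs}, none of its coordinates is an endpoint of its interval. Hence
$F_j=G_j=0$ for all $j$. For a $km$-periodic code the map preserves the
$km$-periodic sequences, and we take the fixed point among them. This proves
(ii).

For (iii), let $n\ge N$. Take $n_j=n+1$ when $km$ divides $j$, and $n_j=n$
otherwise. The resulting solutions have the stated periods, and their maxima
tend to infinity with $n$. Next fix $l\ge2$ and consider the data at $\tau_0$ of
all solutions with code in $\{N,\dots,N+l-1\}^{\mathbb Z}$. By Lemma \ref{L4}
they form a compact $P_c$-invariant set on which the code is continuous. By (ii)
the code semiconjugates $P_c$ onto the $m$-th power of the full shift on $l$
symbols. The entropy on this set is thus at least $m\ln l$.
\end{proof}

We remark that $c_*$ is unchanged if $\tilde g$ and $\tilde V$ are altered on
the attractive intervals in any way compatible with (H). In particular, the
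attraction may be arbitrarily weak.

\section{Periodic orbits and stability}\label{S4}

A $T$-periodic solution of \eqref{R} is called \emph{stable} if it is Lyapunov
stable or, equivalently, if the corresponding fixed point of $P_c$ is. The map
$P_c(z)$ is real analytic in $(c,z)$, because $f$ is analytic in $(c,R)$ with
bounded coefficients. It preserves area and orientation. We use three known
results on a fixed point $z$ of a real analytic planar map $P$ with $\det DP=1$.
\begin{itemize}
\item[(F1)] (Dancer and Ortega \cite{DO}) If $z$ is isolated and stable, its
fixed point index is $1$.
\item[(F2)] (R\"ussmann \cite{Ru}) If $DP(z)$ has eigenvalues
$e^{\pm2\pi i\alpha}$ with $\alpha$ Diophantine, then $z$ is stable.
\item[(F3)] (Sim\'o \cite{Si}) Suppose that $1$ is a double eigenvalue of
$DP(z)$. In symplectic coordinates centred at $z$ in which $DP(z)$ is upper
triangular, write $(X_1,Y_1)=P(X,Y)$ as
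\[
 X_1=X+\partial_{Y_1}S_1(X,Y_1),\qquad Y=Y_1+\partial_XS_1(X,Y_1).
\]
If $S_1$ has a strict local extremum at the origin, then $z$ is stable.
\end{itemize}

Fix $c_0\in(0,c_*)$ and an $m$-periodic code $\mathbf n$ with all $n_j\ge N$,
where $N$ is given by Theorem \ref{T1} for $c=c_0$. For $c\ge c_0$, let
$\Sigma_c$ be the set of fixed points of $P_c$ with code $\mathbf n$. By Lemma
\ref{L4}, the set $\Sigma=\{(c,z):c\ge c_0,\ z\in\Sigma_c\}$ is compact, and it
is open in $\{(c,z):c\ge c_0,\ P_cz=z\}$. So the fixed point index of $\Sigma_c$
is defined and independent of $c$. As $\Sigma_{c_*}$ is empty,
\begin{equation}\label{zero}
 \ind\Sigma_c=0\qquad(c\ge c_0).
\end{equation}

\begin{lemma}\label{L5}
$\Sigma_{c_0}$ is the disjoint union of two compact sets of indices $1$ and
$-1$.
\end{lemma}

\begin{proof}
Restrict the box $Q$ to $m$-periodic sequences, so that it has dimension $2m$.
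By \eqref{signs}, the map $(F_j,G_j)_{j=1}^m$ has degree $1$ on its interior.
Let $Z$ be its zero set. The map $B=(B_1,\dots,B_m)$ is continuous. It is
injective because $B_j$ determines $\eta_j$ and $U_j$, hence $\xi_{j+1}$. By
invariance of domain, $B$ maps the interior of $Q$ homeomorphically onto a
connected open subset of $\Pi^m$.

Let $\Psi_j$ be the flow from $\tau_{j-1}$ to $\tau_j$, and put
\[
 \Psi(z_1,\dots,z_m)=(\Psi_1z_m,\Psi_2z_1,\dots,\Psi_mz_{m-1}).
\]
Then $\Psi(B)_j=\Phi_jA_j$. Near $Z$, the pair $(-F_j,G_j)$ is the $j$-th
component of $z-\Psi(z)$ at $z=B$, written in the chart $(\theta,\rho)$ of
$\{R>r\}$. Hence $B(Z)$ is an isolated compact set of fixed points of $\Psi$,
with index $\pm1$.

Take $z_m$ and $y_j=z_j-\Psi(z)_j$ $(j<m)$ as variables. Then
$z-\Psi(z)=(y,z_m-H(y,z_m))$ with $H(0,\cdot)=P_{c_0}$. The homotopy
$H(ty,z_m)$ shows that the projection of $B(Z)$ to the last factor has index
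$\pm1$ for $P_{c_0}$. This projection is open and closed in $\Sigma_{c_0}$. Its
complement has the opposite index by \eqref{zero}.
\end{proof}

Under (H) alone we cannot assume that fixed points are nondegenerate, or even
isolated. The next lemma deals with this. Recall that a compact real analytic
subset of an open planar set has finitely many components. Each is a point or a
finite graph with analytic edges, with an even number of half-branches at every
point \cite{Su}.

\begin{lemma}\label{L6}
Let $P$ be real analytic on an open planar set, with $\det DP=1$. Let
$\mathcal K$ be a compact connected component of its fixed point set.

\emph{(i)} If $\ind\mathcal K\neq1$, then $\mathcal K$ contains an unstable
point.

\emph{(ii)} If $\ind\mathcal K>0$ and $\tr DP\ge2$ on $\mathcal K$, then
$\mathcal K$ is a single stable point.
\end{lemma}

\begin{proof}
(i) If $\mathcal K$ is a point, apply (F1). Otherwise $\mathcal K$ contains an
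arc, which is $Y=0$ in suitable analytic symplectic coordinates $(X,Y)$. Write
$P-\mathrm{id}=Y^k(\beta_1,\beta_2)$, where $k\ge1$ and $(\beta_1,\beta_2)$ does
not vanish identically on the arc. From
$1=\det DP=1+kY^{k-1}\beta_2+O(Y^k)$ we get $\beta_2=O(Y)$. Take a small square
around a point of the arc where $\beta_1\neq0$. For $Y>0$ in this square, one
iteration changes $X$ by $Y^k\beta_1$ and $\ln Y$ by $O(Y^k)$. If an orbit with
$Y_0>0$ stayed in the square, $X_n$ would be monotone and bounded, so
$\sum Y_n^k<\infty$. Then $Y_n\to0$ while $\ln Y_n$ converges, which is absurd.
The chosen point is therefore unstable.

(ii) We first prove a claim: \emph{if a compact component $\mathcal C$ of the
critical set of an analytic function $S$ has positive index for $\nabla S$, then
$\mathcal C$ is a point and a strict local extremum.}

We may assume $S=0$ on $\mathcal C$. The set $\mathcal C$ is an isolated
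invariant set of the gradient flow, so it has a connected isolating block $D$
\cite{CE}. This is a compact planar surface whose exit set $D^-$ consists of
finitely many arcs and circles. The index equals the difference of Euler
characteristics $\chi(D)-\chi(D^-)$ \cite{Mc}. It can be positive only if $D$ is
a disc and $D^-$ is empty or all of $\partial D$. Then all orbits in $D$ tend to
$\mathcal C$ in one and the same time direction, so $S$ has a strict constant
sign on $D\setminus\mathcal C$. If $\mathcal C$ were not a point, it would be a
graph without free ends and would contain a Jordan curve. Inside that curve,
which lies in the disc $D$, the function $S$ would have a nonzero extremum. This
would be a critical point in $D\setminus\mathcal C$, which is impossible. The
claim follows.

A fixed point with trace greater than $2$ is isolated and has index $-1$. Hence
$\tr DP=2$ on $\mathcal K$. The map $\zeta=(z+Pz)/2$ fixes $\mathcal K$
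pointwise and has Jacobian $1$ there, so $\zeta$ is a coordinate near
$\mathcal K$. As a function of $\zeta$, the field $z-Pz$ has derivative
$2(\mathrm{Id}-DP)(\mathrm{Id}+DP)^{-1}$, which is traceless because
$\det DP=1$. After rotation through a right angle, this field is locally a
gradient. Its local potentials, normalized to vanish on $\mathcal K$, patch to
an analytic function $S$ near $\mathcal K$. The index of $\nabla S$ is
$\ind\mathcal K>0$, so $\mathcal K$ is a point by the claim.

In the coordinates of (F3) we have $z-Pz=(-\partial_{Y_1}S_1,\partial_XS_1)$,
and $(X,Y)\mapsto(X,Y_1)$ has Jacobian $1$ at the origin. Thus $\nabla S_1$ also
has an isolated zero of positive index. The claim and (F3) give stability.
\end{proof}

To find stable orbits we follow periodic orbits as $c$ increases, knowing that
all of them disappear before $c_*$. A similar principle was used by Yorke and
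Alligood \cite{YA} for the formation of horseshoes.

\begin{theorem}\label{T2}
Assume \emph{(H)}, and let $\mu\in\mathbb R$ and $0<c_0<c_*$. Let $\mathbf n$ be
any $m$-periodic code with all $n_j\ge N$.

\emph{(i)} For $c=c_0$, equation \eqref{R} has at least two $T$-periodic
solutions with code $\mathbf n$. At least one $T$-periodic solution with this
code is unstable.

\emph{(ii)} For almost every $c$ in some nonempty open subinterval of
$(c_0,c_*)$, equation \eqref{R} has a stable $T$-periodic solution with code
$\mathbf n$.
\end{theorem}

\begin{proof}
By Lemma \ref{L5}, $\Sigma_{c_0}$ has at least two points and a component of
negative index. Lemma \ref{L6}(i) then gives (i).

For (ii), suppose first that $\tr DP_c\ge2$ on all of $\Sigma$. The part of
index $1$ in Lemma \ref{L5} persists for $c$ slightly larger than $c_0$. For
each such $c$, the set $\Sigma_c$ has a component of positive index. By Lemma
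\ref{L6}(ii), this component is a stable fixed point.

Otherwise the trace is less than $2$ at some $(c_1,z_1)\in\Sigma$. The implicit
function theorem gives an analytic branch $z(c)$ of fixed points through this
point. Let $[c_1,c_2)$ be the maximal interval on which it continues with
$t(c):=\tr DP_c(z(c))<2$. The branch stays in $\Sigma$, which is open and closed
among the fixed points, so $c_2\le c_*$. As $\Sigma$ is compact, the branch has
limit points as $c\uparrow c_2$. Each has trace $2$, since otherwise the branch
would extend. Thus $t(c)\to2$, and the analytic function $t$ is not constant.
There is an interval on which $|t|<2$ and $t'\ne0$. On it,
$t(c)=2\cos2\pi\alpha(c)$ with $\alpha'\neq0$. Hence $\alpha(c)$ is Diophantine
for almost every $c$, and (F2) applies.
\end{proof}

Since $c_0$ and $\mathbf n$ are arbitrary, stable waves occur with arbitrarily
large amplitude and with current arbitrarily close to $c_*$. Replacing $(T,m)$
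by $(kT,km)$ gives the same statements for subharmonics.

Theorem \ref{T1} prescribes the current, but does not say whether the wave is a
MAW or a QMAW. Both types occur, because we can prescribe the wave number
instead. Let $\nu T\in((k-1)\pi,k\pi)$ with $k\ge1$. For a real, bounded,
$T$-periodic $W$, let $\Lambda_\nu(W)$ be the $k$-th eigenvalue of
\begin{equation}\label{Bloch}
 -y''-Wy=\lambda y,\qquad y(x+T)=e^{i\nu T}y(x).
\end{equation}
Since $e^{i\nu T}$ is not real, $y$ and $\bar y$ are independent. So the
eigenvalue is simple and $y$ has no zeros. With the normalization $\max|y|=1$,
both $\Lambda_\nu(W)$ and $|y|$ depend continuously on $W\in L^\infty$. The
increment of $\arg y$ over a period is continuous in $W$ and congruent to
$\nu T$ modulo $2\pi$. It equals $\nu T$ for $W=0$, hence for every $W$.

\begin{theorem}\label{T3}
Assume \emph{(H)}, and let $\nu>0$ with $\nu T\notin\pi\mathbb Z$. Suppose that
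$\mu$ lies below the linear Bloch energy $\frac12\Lambda_\nu(-2\tilde V)$, which
holds in particular if $\nu^2>\esssup q$. Then, for some $c\in(0,c_*)$, equation
\eqref{R} has a $T$-periodic solution with wave number exactly $\nu$.
\end{theorem}

\begin{proof}
The hypothesis means $\Lambda_\nu(q)>0$, and the min--max principle gives
$\Lambda_\nu(q)\ge\nu^2-\esssup q$. Let $\mathcal P$ be the set of continuous
$T$-periodic functions $p$ with $0\le p\le1$. For $s\ge0$ and $p\in\mathcal P$,
let $\lambda=\Lambda_\nu(q+sap)$, and let $y$ be the normalized eigenfunction.

Suppose that $s>0$, $p=|y|^2$ and $\lambda\ge0$. Then $u=\sqrt s\,y$ solves
\eqref{U} with $q+\lambda$ in place of $q$. Its current is positive, and
$\int_0^Tc/R^2=\nu T$. Thus $\operatorname{Re}u$ has at most $\nu T/\pi+1$ zeros
in $I_1$. Since $a\ge0$ there, Sturm comparison gives $\lambda\le\lambda_0$ for
a constant $\lambda_0$. Now take $\bar q=\|q\|_\infty+\lambda_0$. Lemma
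\ref{L1}(i) bounds $c$, Lemma \ref{L3}(ii) bounds $R$ on the $I_j$, and Lemma
\ref{L1}(ii) bounds $R$ on the $J_j$. So $s=\max R^2<s_0$ for a constant
$s_0>0$.

The map
\[
 (s,p)\mapsto\big(\min\{s_0,\max\{0,s+\lambda\}\},\ |y|^2\big)
\]
sends $[0,s_0]\times\mathcal P$ continuously into itself. It is compact because
\eqref{Bloch} bounds $y''$. By Schauder's theorem it has a fixed point. At this
point $s=0$ would give $\Lambda_\nu(q)\le0$, and $s=s_0$ would give
$\lambda\ge0$, contrary to the bound just proved. Hence $0<s<s_0$ and
$\lambda=0$. So $u=\sqrt s\,y$ is the required wave, and $c<c_*$ by Theorem
\ref{T1}(i).
\end{proof}

\section{An explicit example}\label{S5}

The amplitude equation of \cite{LQ} is \eqref{R} with $q=\delta+\varepsilon V$
and $a=\varepsilon g$. Write $c_*=c_*(q,a)$. By \eqref{cstar}, $c_*$ is
nondecreasing in $q$. Replacing $w$ by $\varepsilon^{-1/2}w$ gives
$c_*(q,\varepsilon g)=\varepsilon^{-1}c_*(q,g)$. Hence, for $\varepsilon>0$ with
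$\varepsilon\|V\|_\infty\le1$,
\[
 \frac{c_*(\delta-1,g)}{\varepsilon}\le c_*\le\frac{c_*(\delta+1,g)}{\varepsilon}.
\]
In the perturbative regime, the interval of admissible currents therefore has
length of exact order $1/\varepsilon$.

The example considered in \cite{LQ}, at $c=0.5$, is
\[
 g(x)=\tfrac12-\tfrac32\sin2x,\qquad V(x)=2\sin2x-1,\qquad
 \delta=1,\qquad\varepsilon=0.01 .
\]
Its repulsive interval is $|x-\pi/4|\le\frac12\arccos\frac13$, and
$\frac12\arccos\frac13<\pi/5$. On this interval $q\ge0.99$ and $a\ge-0.01$. Take
$w=20s$ with $s=\sec\big(\frac52(x-\frac\pi4)\big)\ge1$. Then
$w''=\frac{25}4(2s^2-1)w$, and
\[
 w^3(w''+qw+aw^3)\ge w^4(8.5s^2-5.26)\ge20^4\cdot3.24=720^2 .
\]
Thus $c_*\ge720$. For every $0<c<720$, this example has infinitely many
$\pi$-periodic amplitudes, subharmonics of all orders and chaotic amplitudes.

\section{Conclusion}\label{S6}

For a periodic scattering length that changes sign, the current obeys a sharp
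alternative. When $|c|\ge c_*$ there is no coherent structure. When $0<|c|<c_*$
there are infinitely many MAWs or QMAWs, and the number of notches can be
prescribed independently, above a fixed bound, in each attractive interval. This
holds for every chemical potential and for coefficients of any size. The
disappearance of the waves at $c_*$ also forces both stable and unstable waves
to exist below it.

Our methods are topological. They do not show that the unstable orbits are
hyperbolic, and they do not decide the stability of the particular centres found
by averaging in \cite{LQ}. Stability under the time evolution of \eqref{GP} is a
separate problem, which we have not addressed.

\end{document}
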